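\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,tikz,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{nosep,label=(\alph*)}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem*{ucorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Br}{\mathrm{Br}_\bullet}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{{\circ}}
\newcommand{\bl}{{\bullet}}

\begin{document}
\title[Two-Colored Pair Partitions: A Short Proof]{Categories of
Two-Colored Pair Partitions:\\ A Short Proof of the Classification by
Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

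\begin{abstract}
The easy quantum groups between the unitary group and its free version are
encoded by categories of two-colored pair partitions. Mang and Weber proved
that those categories which lie below a certain category $\mc S_0$ correspond
to the additive subsemigroups of $\N_0$, and they gave generators for each. We
give a short, self-contained proof. In a smallest counterexample, any two
neighboring points of opposite colors have to be joined to the two antipodal
points. This determines the shape of the counterexample, and one identity of
sets then rules it out. A further short argument covers the categories above
$\mc S_0$.
\end{abstract}
\maketitle

\section*{Introduction}

Categories of partitions are families of string diagrams from which Banica and
Speicher \cite{BaSp09} built their easy quantum groups. The two-colored version
used here is that of Tarrago and Weber \cite{TaWe18}. Mang and Weber determined
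all categories belonging to quantum groups $U_n\subseteq G\subseteq U_n^+$.
Those containing a particular category $\mc S_0$ are indexed by cyclic groups
\cite{MaWe20}, and those contained in $\mc S_0$ by subsemigroups of $(\N_0,+)$
\cite{MaWe21}.

Their proof of the latter result narrows down the possible generators in
several stages, beginning in \cite{MaWe20}, and then solves a second
classification problem, for so-called bracket pattern categories. The present
article replaces both parts by one argument about a smallest counterexample.
Its only tool is the elementary identity $rr^*r=r$. No result of \cite{MaWe20}
or \cite{MaWe21} is assumed. Section~\ref{sec:remarks} compares the two proofs
and lists the ideas taken from earlier work.

\section{Main Results}
\label{sec:main}

The statements in this section are due to Mang and Weber
\cite[Sect.~1]{MaWe21}; the proofs are our contribution. The basic vocabulary
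is recalled in Section~\ref{sec:reminder}. We write $\N=\{1,2,\ldots\}$ and
$\N_0=\N\cup\{0\}$, and $\mc D$ for the set of subsemigroups of $(\N_0,+)$, the
empty one included.

For $k\in\N_0$, a pair partition belongs to $\mc S_k$ if, after rotation to one
line, every block joins a white point to a black one, and the numbers of white
and black points between its legs differ by a multiple of $k$. For
$D\subseteq\N_0$, an element of $\mc S_0$ belongs to $\mc I_D$ if the following
holds as well: whenever two blocks cross, the absolute difference of the
numbers of white and black points between the white leg of one and the black
leg of the other is not in $D$.

For $n\in\N_0$ and $w\subseteq\{0,\ldots,n\}$, the \emph{bracket} $B_n(w)$ has
two rows $\bl^{n+1}\wh^{n+1}$, each labeled $n,\ldots,1,0,0,1,\ldots,n$. A
point with label in $w$ is joined to the point with the same label in its own
row. All other points are joined vertically. For finite $w\subseteq\N$ put
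$\Br(w)\coloneqq B_{\max w}(w)$, where $\max\emptyset\coloneqq0$. We also need
the partitions $h$ and $x$ shown here.
\begin{center}
\begin{tikzpicture}[scale=.55,
  b/.style={circle,draw,fill=black,inner sep=1.5pt},
  w/.style={circle,draw,fill=white,inner sep=1.5pt}]
\draw (0,0)--(0,1.2)--(7,1.2)--(7,0) (0,3)--(0,1.8)--(7,1.8)--(7,3);
\draw (2,0)--(2,.6)--(5,.6)--(5,0) (2,3)--(2,2.4)--(5,2.4)--(5,3);
\foreach \x in {1,3,4,6,12} \draw (\x,0)--(\x,3);
\draw (11,0)--(13,3) (13,0)--(11,3) (17,0)--(19,3) (19,0)--(17,3);
\foreach \y in {0,3}{
  \foreach \x in {0,1,2,3,12} \node[b] at (\x,\y) {};
  \foreach \x in {4,5,6,7,11,13,17,19} \node[w] at (\x,\y) {};}
\foreach \x/\z in {0/3,1/2,2/1,3/0,4/0,5/1,6/2,7/3}
  \node at (\x,-.6) {\scriptsize $\z$};
\node at (3.5,-1.7) {$B_3(\{1,3\})$};
\node at (12,-1.7) {$h$};
\node at (18,-1.7) {$x$};
\end{tikzpicture}
\end{center}

\begin{main}
\label{main:1}
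Let $D,D'\in\mc D$.
\begin{enumerate}
\item The set $\mc I_D$ is a category.
\item If $D\neq D'$, then $\mc I_D\neq\mc I_{D'}$.
\item If $D\subseteq D'$, then $\mc I_D\supseteq\mc I_{D'}$. Thus
$\mc I_{\N_0}\subseteq\mc I_D\subseteq\mc I_\emptyset=\mc S_0$.
\item Let $\mc G_D$ consist of $\Br(\N\setminus D)$ if $\N\setminus D$ is
finite, and of all $\Br(\{1,\ldots,v\}\setminus D)$ with $v\in\N$ otherwise. In
either case, add $h$ to $\mc G_D$ if $0\notin D$. Then
$\mc I_D=\langle\mc G_D\rangle$.
\end{enumerate}
\end{main}

\begin{main}
\label{main:2}
Each category $\mc C\subseteq\mc S_0$ equals $\mc I_D$ for some $D\in\mc D$.
The smallest one is $\langle\emptyset\rangle=\mc I_{\N_0}$.
\end{main}

In \cite{MaWe21} these theorems are combined with the main result of
\cite{MaWe20} into the following statement, which we also prove in full.

\begin{ucorollary}
The categories contained in $\langle x\rangle$ are exactly the $\mc I_D$ with
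$D\in\mc D$ and the $\mc S_k$ with $k\in\N$. No two of them coincide, and
\[
\langle\emptyset\rangle=\mc I_{\N_0}\subseteq\mc I_D\subseteq\mc I_\emptyset
=\mc S_0\subseteq\mc S_k\subseteq\mc S_1=\langle x\rangle .
\]
\end{ucorollary}

\section{Reminder on Pair Partitions and their Categories}
\label{sec:reminder}

Everything in this section is standard; see \cite{TaWe18}.

\subsection{Partitions and Categories}
A \emph{partition} here consists of an upper and a lower row of finitely many
points, each white ($\wh$) or black ($\bl$), and a division of all points into
pairs, the \emph{blocks}. The two \emph{legs} of a block are each other's
\emph{partners}. A \emph{through block} meets both rows.

The tensor product $p\otimes q$ places $q$ to the right of $p$. The involution
$p^*$ exchanges the rows of $p$. If the lower row of $q$ equals the upper row
of $p$, the composition $pq$ is formed by placing $q$ on top of $p$, following
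the strings and discarding closed loops. A \emph{category} is a set of
partitions which is closed under these three operations and contains four basic
partitions: the vertical strings with two white or two black ends, and the
single lower blocks $\sqcap$ colored $\wh\bl$ or $\bl\wh$. It then contains the
empty partition $\sqcap^*\sqcap$. We write $\langle\mc G\rangle$ for the
category generated by $\mc G$, and $\id$ for tensor products of the basic
vertical strings.

\subsection{Orientation and Color Sum}
The points are ordered cyclically, from left to right in the lower row and then
from right to left in the upper row. Intervals refer to this order. Two blocks
\emph{cross} if their legs alternate.

The \emph{normalized color} of a lower point is its given color, and that of an
upper point is the opposite one. From now on the color of a point means its
normalized color, except when a row is written out as a word. The \emph{color
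sum} $\sigma$ of a set of points, or of a word, counts $+1$ for each $\wh$ and
$-1$ for each $\bl$. A \emph{turn} is a pair of cyclically consecutive points
of opposite colors. Every non-empty element of $\mc S_1$ has a turn, since both
colors occur in it.

\subsection{Rotating and Erasing}
A \emph{rotation} moves, any number of times, an outermost point of one row to
the same end of the other row. It keeps the blocks, the cyclic order and the
normalized colors. For a word $X$, let $\tilde X$ be the reversed word with
inverted colors. Treating both rows of $p$ in this way gives the partition
$\tilde p$. To \emph{erase} a turn $T$ of $p$, delete its points and, unless
$T$ is a block, join their two partners. The result is denoted by $E(p,T)$.

\begin{lemma}
\label{lem:basic}
Let $p,q$ be partitions.
\begin{enumerate}
\item The rotations of $p$, the partition $\tilde p$, and $E(p,T)$ for every
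turn $T$ lie in $\langle p\rangle$.
\item If a turn $T$ of $p$ is a block, then $p\in\langle E(p,T)\rangle$.
\item If $pq$ is defined, it arises from $p$ and $q$ by rotating, taking a
tensor product and erasing turns.
\end{enumerate}
\end{lemma}

\begin{proof}
To move the rightmost upper point down, add a vertical string on the right and
place $\id\otimes\sqcap$ on top. The other three moves are symmetric. Rotating
$p^*$ by $180$ degrees gives $\tilde p$. After a rotation, $T$ consists of
neighbors in the lower row. Composing with $\id\otimes\sqcap^*\otimes\id$ then
erases $T$, and if $T$ is a block, composing with $\id\otimes\sqcap\otimes\id$
restores it. For (c), rotate the upper rows of $p$ and $q$ down on the right
and take the tensor product. If $X$ is the common row of $p$ and $q$, its two
copies now form a subword $\tilde XX$. Erase this subword from the center
outwards and rotate the former upper row of $q$ back.
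\end{proof}

\section{\texorpdfstring{Levels and Category Property\\
{[Main Theorem~\ref*{main:1}~{\normalfont(a), (c)}]}}{Levels and Category
Property}}
\label{sec:levels}

Read the points of $p\in\mc S_1$ in cyclic order as the steps of a closed walk
on $\Z$: a white point raises the \emph{height} by one and a black point lowers
it by one. A point $\alpha$ whose step runs between the heights $j$ and $j+1$
has \emph{level} $\ell(\alpha)\coloneqq j$. Levels are defined up to a common
additive constant. For points $\alpha,\beta$ of opposite colors,
\begin{equation}
\label{eq:level}
\ell(\beta)-\ell(\alpha)=\sigma\bigl(\,]\alpha,\beta[\,\bigr).
\end{equation}
Hence $p\in\mc S_k$ if and only if partners have congruent levels modulo $k$.
In particular, each block of an element of $\mc S_0$ has a level.

\begin{definition}
For $p\in\mc S_0$ and $\mc G\subseteq\mc S_0$ put
\[
A(p)\coloneqq\bigl\{\,|\ell(V)-\ell(W)| : V,W\text{ crossing blocks of }p\,\bigr\},
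\qquad A(\mc G)\coloneqq\bigcup_{p\in\mc G}A(p).
\]
\end{definition}

By \eqref{eq:level} we have
$\mc I_D=\{p\in\mc S_0 : A(p)\cap D=\emptyset\}$. Part (c) of Main
Theorem~\ref{main:1} is evident from this, and part (a) is contained in the
next statement.

\begin{proposition}
\label{prop:category}
For every $k\in\N_0$ and every subset $D\subseteq\N_0$, the sets $\mc S_k$ and
$\mc I_D$ are categories.
\end{proposition}

\begin{proof}
Both sets contain the basic partitions. A rotation leaves the walk unchanged
and the involution runs it backwards, so both preserve levels and crossings. In
$p\otimes q$ the points of each factor form an interval of color sum zero. Thus
level differences within a factor are unchanged, and blocks of different
factors do not cross.

By Lemma~\ref{lem:basic}(c) it remains to consider erasing a turn
$\{\alpha,\beta\}$. Here $\ell(\alpha)=\ell(\beta)$, and all surviving points
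keep their levels. The only possible new block consists of the partners
$\alpha',\beta'$ of $\alpha,\beta$. If $p\in\mc S_k$, both have levels
congruent to $\ell(\alpha)$, so $\mc S_k$ is preserved. A block which separates
$\alpha'$ from $\beta'$ cannot separate the neighbors $\alpha$ and $\beta$.
Therefore it crosses $\{\alpha,\alpha'\}$ or $\{\beta,\beta'\}$ in $p$. For
$p\in\mc S_0$ these two blocks have the same level as $\{\alpha',\beta'\}$, so
$A$ does not grow.
\end{proof}

\section{Brackets}
\label{sec:brackets}

If both rows of a partition are $\bl^{n+1}\wh^{n+1}$, then the labels
$n,\ldots,0,0,\ldots,n$ are the levels. Each level has two white and two black
points, which can be matched either horizontally or vertically. So
\emph{the elements of $\mc S_0$ whose colors read $(\bl^{n+1}\wh^{n+1})^2$ in
cyclic order are exactly the rotations of the brackets $B_n(w)$.} The only
crossings in a bracket are those of a horizontal block with the vertical blocks
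of smaller level. Thus
\begin{equation}
\label{eq:A}
A(B_n(w))=\{\,j-i : 0\le i<j\le n,\ i\notin w,\ j\in w\,\}.
\end{equation}
The colors of $h$ alternate, so $h\in\mc S_0$ and $A(h)=\{0\}$.

\begin{lemma}
\label{lem:lattice}
A category containing $B_n(u)$ and $B_n(w)$ also contains $B_n(u\cup w)$ and
$B_n(u\cap w)$.
\end{lemma}

\begin{proof}
In the composition $B_n(u)B_n(w)$ a level is vertical if and only if it is
vertical in both factors. This gives $B_n(u\cup w)$. Next, in each row of
$B_n(u)\otimes B_n(w)$ erase the middle subword $\wh^{n+1}\bl^{n+1}$ from the
center outwards. In the result a level is horizontal if and only if it is
horizontal in both factors. This gives $B_n(u\cap w)$.
\end{proof}

Every crossing in a category produces $h$ or a bracket.

\begin{lemma}
\label{lem:extract}
Let $\mc C\subseteq\mc S_0$ be a category and $n\in A(\mc C)$.
\begin{enumerate}
\item If $n=0$, then $h\in\mc C$.
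\item If $n>0$, then $B_n(u)\in\mc C$ for some $u$ with $0\notin u$ and
$n\in u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p\in\mc C$ with two crossing blocks of levels $0$ and $n$. Their legs
divide the other points into four arcs, some of which may be empty. Erasing a
turn inside an arc affects neither these two blocks nor their levels. So we may
assume that each arc is monochromatic.

(a) The colors of the four legs read $\wh\wh\bl\bl$ in cyclic order, and all
four steps run between the heights $0$ and $1$. Hence the arc between the white
legs is one black point, the arc between the black legs is one white point, and
the other arcs are empty. The two extra points must be partners, so $p$ is a
rotation of $h$.

(b) The two arcs leading from a leg of level $0$ to a leg of level $n$ start at
height at most $1$ and end at height at least $n\geq1$. So they have no black
points; call them ascending. Likewise the other two arcs have no white points;
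call them descending. Add each white leg to the adjacent ascending arc and each
black leg to the adjacent descending arc. At a leg of level $0$ the enlarged
arcs meet at height $0$, whatever the color of the leg. At a leg of level $n$
they meet at height $n+1$. Thus the colors of $p$ read
$(\bl^{n+1}\wh^{n+1})^2$, and $p$ is a rotation of some $B_n(u)$. Since
$n\in A(p)$, formula \eqref{eq:A} gives $0\notin u$ and $n\in u$.
\end{proof}

\section{Critical Partitions}
\label{sec:critical}

This section is the core of the proof. We first observe that erasing a turn can
be undone by a partition of controlled size.

\begin{lemma}
\label{lem:split}
Let $T$ be a turn formed by two neighbors in the lower row of a partition $r$.
Suppose that some point of $T$ has its partner in the lower row. Put
$s\coloneqq E(r,T)$ and $t\coloneqq rs^*$. Then $s,t\in\langle r\rangle$ and
$r=ts$. If $r$ has $l$ lower points, then $t$ has $2l-2$ points in all.
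\end{lemma}

\begin{proof}
Both rows of $r^*r$ are copies of the upper row of $r$. Each carries the blocks
of $r$ contained in that row, and all other points are joined vertically. This
description shows that $rr^*r=r$. It also shows that $s^*s=r^*r$, because by
assumption erasing $T$ creates no block inside the upper row. Hence
$ts=rs^*s=rr^*r=r$. The other claims are clear.
\end{proof}

\begin{definition}
Let $\mc C\subsetneq\mc E\subseteq\mc S_0$ be categories. An element of
$\mc E\setminus\mc C$ with the least possible number of points is called
\emph{critical}.
\end{definition}

Rotations of critical partitions are critical, and the empty partition is not
critical.

\begin{proposition}
\label{prop:critical}
Let $p$ be critical, and number its points in cyclic order by $\Z/2m\Z$.
\begin{enumerate}
\item No turn of $p$ is a block.
\item The partners of the points of any turn $\{i,i+1\}$ are $m+i$ and $m+i+1$,
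in some order. These therefore form a turn of the same level.
\item Up to rotation, $p=h$, or $p=B_n(w)$ with $0\notin w$ and $n\in w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If a turn $T$ were a block, then $E(p,T)\in\mc C$ by minimality, and so
$p\in\mc C$ by Lemma~\ref{lem:basic}(b).

(b) We may assume that the turn is $T=\{0,1\}$. By (a) we have $m\geq2$. The
intervals $[0,m-1]$ and $[m+2,2m+1]$ have $m$ points each, both contain $T$,
and together they miss only $m$ and $m+1$. Suppose one of them contains the
partner of a point of $T$. Let $r$ be the rotation of $p$ with this interval as
its lower row. Lemma~\ref{lem:split} gives $r=ts$ with $s,t\in\mc E$, both
having $2m-2$ points. Then $s,t\in\mc C$, and hence $p\in\mc C$, a
contradiction.

(c) The points on either side of a block have color sum zero. Their number is
thus even, and by (a) it is positive. So $m\geq3$. If $m=3$, every block joins
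antipodal points, and any two consecutive points form one side of a block. The
colors therefore alternate, and $p$ is a rotation of $h$.

Let $m\geq4$. Choose any turn $T$ and shift the numbering so that $T=\{0,1\}$.
Let $r$ be the rotation of $p$ with lower row $[0,m]$. By (b),
Lemma~\ref{lem:split} applies and gives $r=ts$. Now $s\in\mc C$, while
$t\in\mc E$ has $2m$ points. \emph{So $t$ is critical too, and {\rm(b)} holds
for $t$.}

The lower row of $t=rs^*$ is that of $r$, and its upper row is a copy of
$[2,m]$. Continue the numbering around $t$, so that the upper points are
$m+1,\ldots,2m-1$ and the copy of $j$ is $2m+1-j$. We claim:
\begin{equation}
\label{eq:mirror}
\text{if the partner in $t$ of $j\in[2,m]$ is an upper point, it is $2m+1-j$.}
\end{equation}
Indeed, such a point $j$ lies in a through block of $r$. That block avoids $T$,
so it is also a block of $s$, and $rs^*$ joins $j$ to its own copy.

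If $\{1,2\}$ were a turn, then (b) for $t$ and \eqref{eq:mirror} would give
$2m-1\in\{m+1,m+2\}$, which is false for $m\geq4$. As $T$ was arbitrary, no two
turns of $p$ overlap. In particular $\{m-1,m\}$ is not a turn.

The points $1$ and $m$ have the same level by (b), so $[1,m]$ is not
monochromatic. Let $\{i,i+1\}$ be any turn in it. Then $2\le i\le m-2$, and (b)
for $t$ together with \eqref{eq:mirror} yields
\[
\{m+i,\,m+i+1\}=\{2m-i,\,2m+1-i\},\qquad\text{that is,}\quad i=m/2 .
\]
By (b) the set of turns of $p$ is invariant under the shift by $m$. So $p$ has
exactly four turns, equally spaced, and its colors read
$(\bl^{m/2}\wh^{m/2})^2$. Thus $p$ is a rotation of a bracket $B_n(w)$. If
$0\in w$ or $n\notin w$, this bracket has a turn which is a block, contrary
to~(a).
\end{proof}

\section{\texorpdfstring{Classification and Generators\\
{[Main Theorems~\ref*{main:1}~{\normalfont(b), (d)}
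and~\ref*{main:2}]}}{Classification and Generators}}
\label{sec:classification}

\begin{theorem}
\label{thm:classification}
Let $\mc C\subseteq\mc S_0$ be a category and
$D\coloneqq\N_0\setminus A(\mc C)$. Then $D\in\mc D$ and $\mc C=\mc I_D$.
\end{theorem}

\begin{proof}
Let $a,b\in\N$ and $n\coloneqq a+b\in A(\mc C)$. Take $B_n(u)\in\mc C$ from
Lemma~\ref{lem:extract}(b). By \eqref{eq:A}, we have $a\in A(\mc C)$ if
$a\in u$, and $b=n-a\in A(\mc C)$ if $a\notin u$. So $D$ is closed under
addition.

Clearly $\mc C\subseteq\mc I_D$. Suppose the inclusion is strict, and let $p$
be critical for this pair of categories. Then $A(p)\subseteq A(\mc C)$. If $p$
were a rotation of $h$, Lemma~\ref{lem:extract}(a) would give $p\in\mc C$. By
Proposition~\ref{prop:critical}(c) we may therefore assume that $p=B_n(w)$ with
$0\notin w$ and $n\in w$. As $n\in A(p)$, Lemma~\ref{lem:extract}(b) provides
$B_n(u)\in\mc C$ with $0\notin u$ and $n\in u$.

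The brackets $B_n(w\cup\{0\})$ and $B_n(w\setminus\{n\})$ lie in $\mc I_D$ by
\eqref{eq:A}, and they have as many points as $p$. Each has a turn which is a
block, so neither is critical. Hence both lie in $\mc C$. But
\begin{equation}
\label{eq:sets}
w=\bigl(u\cap(w\cup\{0\})\bigr)\cup\bigl(w\setminus\{n\}\bigr),
\end{equation}
so $p\in\mc C$ by Lemma~\ref{lem:lattice}. This is a contradiction.
\end{proof}

\begin{corollary}
\label{cor:generated}
For every $\mc G\subseteq\mc S_0$ we have $A(\langle\mc G\rangle)=A(\mc G)$ and
$\langle\mc G\rangle=\mc I_{\N_0\setminus A(\mc G)}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:category}, $\mc I_{\N_0\setminus A(\mc G)}$ is a
category. It contains $\mc G$ and hence $\langle\mc G\rangle$. This proves the
first equality, and Theorem~\ref{thm:classification} gives the second.
\end{proof}

Theorem~\ref{thm:classification} and the case $\mc G=\emptyset$ of
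Corollary~\ref{cor:generated} prove Main Theorem~\ref{main:2}.

\begin{proof}[Proof of Main Theorem~\ref{main:1}~{\rm(b)} and~{\rm(d)}]
Let $D\in\mc D$, $v\in\N$ and $w=\{1,\ldots,v\}\setminus D$. We evaluate
\eqref{eq:A} for $\Br(w)$. The pairs with $i=0$ contribute exactly $w$. For
every other pair, $i\in D$ and $j\notin D$. This forces $j-i\notin D$ and so
$j-i\in w$. Hence $A(\Br(w))=w$. If $\N\setminus D$ is finite, it equals $w$
for large $v$. Together with $A(h)=\{0\}$, we obtain
$A(\mc G_D)=\N_0\setminus D$ in all cases. Corollary~\ref{cor:generated} now
gives $\langle\mc G_D\rangle=\mc I_D$, which is (d), and
$A(\mc I_D)=\N_0\setminus D$, which implies (b).
\end{proof}

Since every $A(p)$ is finite, we also recover the fact that $\mc I_D$ is
finitely generated if and only if $\N\setminus D$ is finite.

\section{\texorpdfstring{The Categories above $\mc S_0$\\
{[Corollary]}}{The Remaining Categories}}
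\label{sec:above}

The two Main Theorems are now proved. For the Corollary we reprove the
classification result of \cite{MaWe20}.

\begin{proposition}
\label{prop:above}
Every category $\mc C\subseteq\mc S_1$ with $\mc C\not\subseteq\mc S_0$ equals
$\mc S_k$ for some $k\in\N$.
\end{proposition}

\begin{proof}
For a word $X$, let $R(X)$ be the partition with two rows $\bl X\wh$ in which
the ends of each row are joined and all other blocks are vertical. Put
$\mc X\coloneqq\{X : R(X)\in\mc C\}$. This set contains the empty word and is
closed under three operations:
\begin{itemize}[nosep]
\item concatenation (erase the turn between the factors in both rows of
$R(X)\otimes R(Y)$);
\item $X\mapsto\tilde X$ (apply $p\mapsto\tilde p$);
\item canceling two adjacent letters of opposite colors (erase them in both
rows).
\end{itemize}
So $\sigma(\mc X)$ is a subgroup $k\Z$ of $\Z$, with $k\in\N_0$.

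Given a block of some $p\in\mc C$, rotate $p$ so that its lower row runs from
the black leg to the white leg. Erase turns between the legs until a
monochromatic word $X$ remains. The resulting $r\in\mc C$ satisfies
$rr^*=R(X)$. Hence the color sum between the legs, which is $\sigma(X)$, lies
in $k\Z$. This proves $\mc C\subseteq\mc S_k$, and so $k>0$.

By cancellation, $\wh^k,\bl^k\in\mc X$. Read any word $X$ with
$\sigma(X)\in k\Z$ as a walk starting at height $0$. Insert a suitable
$\wh^j\bl^j$ at each peak and a suitable $\bl^j\wh^j$ at each valley, so that
the walk changes direction only at multiples of $k$. The new word is a
concatenation of copies of $\wh^k$ and $\bl^k$, and it cancels to $X$. Thus
$X\in\mc X$.

Now let $p\in\mc S_k$ have only a lower row. Consider two white points whose
levels are congruent modulo $k$, and let $Y$ be the word between them. Then
$\sigma(\wh Y)\in k\Z$, so $R(\wh Y)\in\mc C$. Erase the first two lower points
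of $R(\wh Y)$ and rotate its first upper point down. The result
$\tau\in\mc C$ has two rows $\wh Y\wh$; its outer points are joined crosswise
and the others vertically. Composing $p$ with $\id\otimes\tau\otimes\id$
exchanges the partners of the two white points. This exchange keeps $p$ in
$\mc S_k$ and, being its own inverse, does not affect whether $p\in\mc C$.

If $p$ is not empty, choose a turn. Unless it is a block already, make it one
by applying such an exchange to its white point and the partner of its black
point. Lemma~\ref{lem:basic}(b) and induction on the number of points now give
$p\in\mc C$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The partition $x$ lies in $\mc S_k$ only for $k=1$. So
$\langle x\rangle=\mc S_1$ by Propositions~\ref{prop:category}
and~\ref{prop:above}. For $l\in\N$ and $k\in\N_0$ we have $R(\wh^l)\in\mc S_k$
if and only if $l\in k\Z$. Hence the $\mc S_k$ with $k\in\N$ are pairwise
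distinct and not contained in $\mc S_0$. The rest follows from
Proposition~\ref{prop:above} and the two Main Theorems.
\end{proof}

\section{Concluding Remarks}
\label{sec:remarks}

\subsection{Comparison with the Original Proof}
The only earlier proof we know of is that of Mang and Weber; for a later
account of the result see \cite{Ba23}. Apart from the category property, their
proof has three stages. (Numbers refer to the arXiv versions.)
\begin{enumerate}[label=(\arabic*)]
\item Each category is shown to be generated by its residual brackets
\cite[Sect.~6]{MaWe20}.
\item These are reduced to $h$ and the $\Br(w)$ by means of weak and strong
inversions, duals, and an induction which exchanges the two colors
\cite[Sects.~5, 6]{MaWe21}.
\item The families of sets $w$ closed under superposition, projection and
duality are classified \cite[Sect.~7]{MaWe21}.
\end{enumerate}
Here Lemma~\ref{lem:split} and Proposition~\ref{prop:critical} take the place
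of the first two stages. Lemmas~\ref{lem:lattice} and~\ref{lem:extract} and the
identity \eqref{eq:sets} take the place of the third. The saving comes from
running a single induction over all partitions. When a bracket has to be
constructed, every smaller element of $\mc I_D$ is already available, and only
the crossing of its lowest and highest levels remains to be supplied.

\subsection{Ideas Taken from Previous Research}
Level differences are the signed color distances of \cite{MaWe21}. The
invariant $A$, the brackets, formula \eqref{eq:A} and the union half of
Lemma~\ref{lem:lattice} also come from that article. The partitions $R(X)$ and
the passage from a block to an associated bracket, used in
Section~\ref{sec:above}, come from \cite{MaWe20}. Shrinking a partition by
erasing neighbors is the familiar capping method, see \cite{BaSp09,BaCuSp10}.
The description of $r^*r$ and the identity $rr^*r=r$ are found, for arbitrary
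partitions, in the work of Freslon and Weber \cite[Sect.~2]{FrWe16}.

Two further connections are not needed for the proofs. The right-hand side of
\eqref{eq:A} is the set of hook lengths of a Young diagram, and the first
paragraph of the proof of Theorem~\ref{thm:classification} is the known
argument that the complement of such a set is closed under addition; see Keith
and Nath \cite{KeNa10}. The picture of layers indexed by $\Z$, which may cross
only at prescribed distances, is close in spirit to Mang's description of the
corresponding quantum groups by wreath graph products \cite[Chapter~3]{Ma22}.

\end{document}
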